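\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\EE{\mathrm{E}}
\def\ee{\mathrm{e}}
\def\dd{\,\mathrm{d}}
\def\F{\mathcal{F}}
\def\Loc{\mathcal{L}}
\def\Ent{\mathrm{Ent}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\title{Long-time large deviations of infinite Hawkes networks\\
and interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Donsker--Varadhan large deviation principle, at process level and
uniformly in the initial state, for every exponentially ergodic particle system
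on $\Z^d$ with finite range, finite memory and rates bounded above and below.
No reversibility, monotonicity or coupling property is assumed. We prove the
process level principle also for contractive nonlinear Hawkes processes with
such rates on an arbitrary countable network, with integrable kernels of any
sign. This gives the large deviations of the spike count of one neuron in an
infinite network.
\end{abstract}

\section{Introduction}

A Hawkes process is a point process whose intensity is a function of its own
past (Hawkes (1971)). Stable nonlinear versions were constructed by Br\'emaud
and Massouli\'e (1996). Systems with infinitely many components were studied by
Massouli\'e (1998) and by Delattre, Fournier and Hoffmann (2016). They describe,
for example, a neuronal network in which a few units are recorded for a long
time while the others remain hidden. When the intensities depend only on the
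current states of nearby sites, one obtains the spin systems of Liggett (1985).

Bordenave and Torrisi (2007) derived the large deviations of a linear Hawkes
process from its cluster representation, and asked for an extension to
nonlinear processes. For one component, Zhu (2014) proved a process level
principle when the kernel is positive and decreasing and the rate function is
increasing and sublinear; see also Zhu (2015) and, for moderate deviations, Wang
and Zhu (2026). Finite linear networks are treated by Karim, Laeven and Mandjes
(2022). Other limits have been studied for spatially extended systems: Dai Pra
(1993) averages over space as well as time, and Gao, Wang and Zhu (2026)
consider linear processes at high density.

For an infinite system observed at finitely many sites, the long-time problem
falls outside the theory of Donsker and Varadhan (1975a), (1983). Their upper
bound holds for any Feller process on a compact space, but their lower bound
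needs a form of irreducibility. This fails even for independent spins, whose
transition probabilities from two configurations differing at infinitely many
sites are mutually singular. Lower bounds are known for processes started near
equilibrium, under reversibility (Deuschel and Stroock (1989)) or conditions of
hypercontractive type (Wu (2000)). For probabilistic cellular automata,
Eizenberg and Kifer (2002), (2004) obtained large deviation bounds, and
Eizenberg (2025) studies the Donsker--Varadhan functional. Fast mixing is not
enough in general, since there are uniformly ergodic Markov chains with no large
deviation principle (Baxter, Jain and Varadhan (1991); Bryc and Dembo (1996)).

Our main result is that, for finite range systems with positive rates,
exponential ergodicity is enough. The full principle holds from every initial
state, and its rate function is an explicit sum of entropies, one for each site.
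To our knowledge no such result was available for general irreversible systems.
The proof uses the fact that a stationary law with finite entropy spends almost
all of it in a bounded region. The small remainder is absorbed by exponential
mixing, and the effect of the bounded region is repaired directly.

The paper has the following plan. Section 2 describes the models and the
entropy. Section 3 contains the main theorem. In Section 4 we allow arbitrary
networks and unbounded memory, under the contraction condition of Br\'emaud and
Massouli\'e. In Section 5 we deduce scalar large deviations of Hawkes networks
and large deviations of the occupation measure of spin systems. Section 6
discusses the limits of the results.

\section{Preliminaries}

In this section we introduce the two classes of models and collect the standard
facts used below. The letter $C$ denotes constants which may change from line to
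line.

\subsection{Interacting point processes}

Let $V$ be a countable set of sites and $A$ a finite set of types. A path
$\omega$ assigns to each $i\in V$ a locally finite set $N_i\subset\R$ of event
times and a right-continuous function $x_i:\R\to A$ which is locally constant
off $N_i$. The sets $N_i$ are disjoint, and we identify them with counting
measures. For $\kappa=(i,a)$ put $N_\kappa=\{t\in N_i:x_i(t)=a\}$. Let $\Omega$
be the space of paths and $\tau_t$ the shift which brings time $t$ to the
origin. We write $\F_t$ and $\F_{0-}$ for the $\sigma$-fields generated by the
path on $(-\infty,t]$ and on $(-\infty,0)$. A function is local if it depends
only on the restriction of the path to some $D\times J$, with $D\subset V$
finite and $J$ a bounded interval. The bounded measurable local functions form
the space $\Loc$.

The dynamics is given by $\F_{0-}$-measurable rates $\lambda_\kappa$. Throughout
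the paper we assume
\begin{equation}\label{bounds}
0<\varepsilon\leq\lambda_\kappa\leq b<\infty\quad\text{for all $\kappa$.}
\end{equation}
A \emph{version} is a random path $X$ for which each $N_\kappa$ has
$\F_t$-intensity $\lambda_\kappa(\tau_tX)$ at times $t>0$. There are two basic
examples.
\begin{itemize}
\item[(a)] A \emph{nonlinear Hawkes network} has a single type and
\begin{equation}\label{hawkes}
\lambda_i(\omega)=\phi_i\Big(\sum_{j\in V}\sum_{s\in N_j,\,s<0}h_{ij}(-s)\Big),
\end{equation}
with $\phi_i:\R\to[\varepsilon,b]$ and real kernels $h_{ij}$. The sum is read as
$0$ when it is not absolutely convergent.
\item[(b)] In a \emph{spin system}, site $i$ jumps to $a\neq x_i$ at rate
$c_i(x,a)\in[\varepsilon,b]$. We put $\lambda_{(i,a)}=c_i(x(0-),a)$ if
$a\neq x_i(0-)$, and $\lambda_{(i,a)}=b$ otherwise. Events of the second kind do
not affect the spins.
\end{itemize}

\subsection{Finite range systems}\label{sec:finite}

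Let $B_n=\{-n,\ldots,n\}^d$. In the first class of models $V=\Z^d$ and, for some
$r\geq1$,
\begin{equation}\label{finite}
\text{$\lambda_{(i,a)}$ depends only on the path in $(i+B_r)\times[-1,0)$.}
\end{equation}
Any finite memory reduces to this by a change of time unit. Translation
invariance is not required. The path on $\Z^d\times[-1,0]$ is the
\emph{initial state}, and $P_y$ is the law of a version with initial state $y$.
The system is \emph{exponentially ergodic} if there are $C_0,q\geq1$ and
$\gamma>0$ such that
\begin{equation}\label{expo}
|P_y(\tau_tX\in E)-P_{y'}(\tau_tX\in E)|\leq C_0n^q\ee^{-\gamma t}
\end{equation}
for all $y,y'$, $t\geq0$, $n\geq1$ and all events $E$ depending on
$B_n\times[-1,0]$. For spin systems this follows from the usual definition; see
Section \ref{sec:spin}.

We recall the construction of Harris (1972). The \emph{noise} $\Pi$ consists of
independent unit Poisson processes $\Pi_\kappa$ on $(0,\infty)\times[0,b]$. A
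point $(t,u)\in\Pi_\kappa$ is an event of $N_\kappa$ if and only if
$u\leq\lambda_\kappa(\tau_tX)$. A \emph{chain} is a sequence of noise points
with increasing times whose consecutive sites differ by an element of $B_r$.
With $c_0=b|A||B_r|$, the probability that some chain of $k$ points in $(0,T]$
starts (or ends) in a finite set $D$ is at most
\begin{equation}\label{chain}
|D|(c_0T)^k/k!.
\end{equation}
So almost surely no chain extends backwards indefinitely. For such a noise the
rule has exactly one solution $X(y,\Pi)$, and its law is $P_y$. Tracing a
disagreement backwards in time gives two properties.
\begin{itemize}
\item[(L1)] If $y=y'$ on $B_{m+rk}$ and no chain of $k$ points in $(0,T]$ ends
in $B_m$, then $X(y,\Pi)=X(y',\Pi)$ on $B_m$ up to time $T$.
\item[(L2)] If $\Pi=\Pi'$ outside $B_R$ and no chain of $k$ points in $(0,T]$,
all outside $B_R$, starts in $B_{R+r}$, then $X(y,\Pi)=X(y,\Pi')$ outside
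$B_{R+rk}$ up to time $T$.
\end{itemize}

\subsection{Contractive networks}

In the second class $V$ is arbitrary, there is a single type, and for some
functions $k_{ij}\geq0$
\begin{equation}\label{contr}
|\lambda_i(\omega)-\lambda_i(\omega')|\leq
\sum_j\sum_{s\in N_j\triangle N_j',\,s<0}k_{ij}(-s),\qquad
\alpha=\sup_i\sum_j\|k_{ij}\|_1<1.
\end{equation}
For (\ref{hawkes}) one takes $k_{ij}=\mathrm{Lip}(\phi_i)|h_{ij}|$. As in
Br\'emaud and Massouli\'e (1996), Picard iteration in the Poisson embedding
contracts $\sup_{i,t}\EE|\lambda_i(\tau_tX)-\lambda_i(\tau_tX')|$ by the factor
$\alpha$. Hence each initial past has a unique version in law, and there is a
unique stationary version.

We need the effect of the initial past to fade. Put
$\rho_i(t)=\min\{b,\sum_j\sum_{s\in N_j,\,s\leq0}k_{ij}(t-s)\}$. We shall assume
\begin{equation}\label{temp}
\lim_{t\to\infty}\frac1t\log\EE\exp\Big(\theta\int_0^t\rho_i(s)\dd s\Big)=0
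\quad\text{for all $i\in V$, $\theta>0$.}
\end{equation}
This holds for the empty past. It also holds for the stationary version. Indeed,
its intensities are at most $b$ at all times, so the logarithm in (\ref{temp})
is at most $b(\ee^\theta-1)\sum_j\int_0^t\int_s^\infty k_{ij}(u)\dd u\dd s=o(t)$.

\subsection{Entropy and large deviation principles}

Let $\ell(v,\lambda)=v\log(v/\lambda)-v+\lambda$. Suppose that $Q$ is a
stationary law on $\Omega$ under which every $N_\kappa$ has an $\F_t$-intensity.
This intensity can be written $\hat\lambda_\kappa\circ\tau_t$ with
$\hat\lambda_\kappa$ measurable for $\F_{0-}$, and we define
\begin{equation}\label{H}
H(Q)=\sum_{i\in V}H_i(Q),\qquad
H_i(Q)=\sum_{a\in A}\EE_Q\,\ell(\hat\lambda_{(i,a)},\lambda_{(i,a)}).
\end{equation}
For all other laws $H(Q)=\infty$. Since $v\leq\ell(v,\lambda)+(\ee-1)\lambda$,
\begin{equation}\label{mean}
\sup_i\EE_QN_i(0,1]\leq H(Q)+C.
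\end{equation}
For a finite family $f=(f_\kappa)$ of $\F_{0-}$-measurable functions in $\Loc$,
put
\[
\Phi_f(Q)=\EE_Q\sum_\kappa\Big(\int_{(0,1]}f_\kappa\circ\tau_s\,
N_\kappa(\mathrm{d}s)
-\int_0^1\big((\ee^{f_\kappa}-1)\lambda_\kappa\big)\circ\tau_s\dd s\Big).
\]
If $Q$ is stationary with finite mean counts, then
\begin{equation}\label{var}
H(Q)=\sup_f\Phi_f(Q).
\end{equation}
Indeed, by Papangelou's theorem (Baccelli and Br\'emaud (2003), Chapter 1),
$N_\kappa$ has an intensity exactly when its Palm measure is absolutely
continuous with respect to $Q$ on $\F_{0-}$, and the density is then
$\hat\lambda_\kappa$. So (\ref{var}) is the variational formula for the entropy
of these Palm measures relative to $\lambda_\kappa Q$.

We write $\Ent(Q|P)$ for relative entropy and use the inequalities
\begin{equation}\label{ent}
\EE_QG\leq\Ent(Q|P)+\log\EE_P\ee^G,\qquad
Q(E)\log\frac1{P(E)}\leq\Ent(Q|P)+\log2.
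\end{equation}
We also use the following consequence of the likelihood formula of Jacod (1975)
and Jensen's inequality.
\begin{itemize}
\item[(G)] Let countably many point processes on $(0,T]$, possibly marked in
$[0,b]$ and without common times, have intensities $v_\kappa$ in some
filtration. Let $Y$ be measurable at time $0$. The entropy of the joint law of
$Y$ and these processes, relative to the product of the law of $Y$ and unit
Poisson laws, is at most $\sum_\kappa\EE\int\ell(v_\kappa,1)$.
\end{itemize}

Let $P$ be the law of a version, $D$ a finite set and $s\geq0$. Let $P'$ be
obtained by setting all rates in $D$ equal to $1$ during $(s,s+T]$. By
Girsanov's formula and (\ref{bounds}), the logarithm of
$\mathrm{d}P/\mathrm{d}P'$ on $\F_{s+T}$ is bounded in absolute value by $C$
times the sum of $|D|T$ and the number of events in $D\times(s,s+T]$. The
Cauchy--Schwarz inequality gives, for $\F_{s+T}$-measurable $\Psi\geq0$,
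\begin{equation}\label{CS}
\EE[\Psi|\F_s]^2\leq\ee^{C|D|T}\EE'[\Psi^2|\F_s],\qquad
\EE'[\Psi|\F_s]^2\leq\ee^{C|D|T}\EE[\Psi^2|\F_s].
\end{equation}
We denote by $\Gamma_{D,J}$ the law on $D\times J$ with uniform initial values
$x_i$ and independent unit Poisson processes $N_\kappa$.

Finally, let $\mathcal M$ be the set of probability measures on $\Omega$, with
the topology and the $\sigma$-field generated by the maps
$Q\mapsto Q(F)=\EE_QF$, $F\in\Loc$. The empirical process is
\[
L_t=\frac1t\int_0^t\delta_{\tau_sX}\dd s.
\]
It satisfies the large deviation principle (LDP) with speed $t$ and rate
function $H$ if, for each measurable $B\subset\mathcal M$,
\[
-\inf_{B^\circ}H\leq\liminf_{t\to\infty}\frac1t\log P(L_t\in B)
\leq\limsup_{t\to\infty}\frac1t\log P(L_t\in B)\leq-\inf_{\overline B}H.
\]
A rate function is good if its level sets are compact. The LDP is \emph{uniform}
if $P$ can be replaced by $\inf_yP_y$ in the lower bound and by $\sup_yP_y$ in
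the upper bound. For the lower bound it suffices to show that
\begin{equation}\label{LB}
\liminf_{t\to\infty}\frac1t\log P(|L_t(F)-Q(F)|\leq3\eta)\geq-H(Q)-3\eta
\end{equation}
whenever $H(Q)<\infty$, $\eta>0$ and $F$ is a finite vector of functions in
$\Loc$.

\section{Large deviations of exponentially ergodic systems}

Our main result is the following.

\begin{Theorem}\label{main}
Assume $(\ref{finite})$ and $(\ref{expo})$. Then $\{L_t\}$ satisfies a uniform
LDP on $\mathcal M$ with speed $t$ and good convex rate function $(\ref{H})$.
\end{Theorem}

The zeros of $H$ are the stationary versions, and by (\ref{expo}) there is only
one. The theorem says that any other long-time behavior costs exactly the
entropy needed to sustain it. The infinite initial configuration gives no help
and presents no obstacle.

We begin with the upper bound, which follows the classical argument of Donsker
and Varadhan and needs no ergodicity. We state it so as to cover Section 4 too.

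\begin{Proposition}\label{upper}
Assume either $(\ref{finite})$, or $(\ref{contr})$ and $(\ref{temp})$. Then $H$
is convex and good, and the upper bound of the LDP holds. Under
$(\ref{finite})$ this bound is uniform.
\end{Proposition}

\pf{Proof} We first show that, for $F\in\Loc$ and $Z_t=\EE\,\ee^{tL_t(F)}$,
\begin{equation}\label{pressure}
\limsup_{t\to\infty}\frac1t\log Z_t\leq\sup_Q\{Q(F)-H(Q)\}.
\end{equation}
Under (\ref{finite}) we let the initial state depend on $t$, which gives
uniformity. Put $Q_t=Z_t^{-1}\ee^{tL_t(F)}P$, $e_t=\Ent(Q_t|P)$ and
$R_t=\EE_{Q_t}L_t\in\mathcal M$. Then
\begin{equation}\label{tilt}
e_t\leq2\|F\|_\infty t,\qquad t^{-1}\log Z_t=R_t(F)-e_t/t.
\end{equation}

\emph{Existence of a limit.} Let $G\geq0$ depend on $D\times[0,T]$, and let
$\|\cdot\|$ be the norm of $L^2(\Gamma_{D,[0,T]})$. By (\ref{CS}), for $s\geq0$
and $\theta>0$,
\begin{equation}\label{window}
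\EE[\ee^{\theta G\circ\tau_s}|\F_s]\leq1+C\|\ee^{\theta G}-1\|.
\end{equation}
Iterate this at times $s,s+T,\ldots$, apply (\ref{ent}) and average over
$s\in[0,T)$. We get
\begin{equation}\label{UI}
\limsup_{t\to\infty}R_t(G)\leq\frac C\theta\big(1+\|\ee^{\theta G}-1\|\big),
\end{equation}
with $C$ independent of $G$ and $\theta$. Pass to a subnet along which
$t^{-1}\log Z_t$ tends to its upper limit and $R_t(E)$ converges for each local
event $E$. The limit is shift invariant. By (\ref{UI}) with indicator functions,
it is absolutely continuous with respect to each $\Gamma_{D,[0,T]}$, hence
countably additive on each window. It therefore extends to a stationary
$Q\in\mathcal M$. By (\ref{ent}) and (\ref{bounds}),
\begin{equation}\label{counts}
\sup_j\EE_{Q_t}N_j(0,t+1]\leq Ct\quad\text{for $t\geq1$,}
\end{equation}
so the mean counts of $Q$ are uniformly bounded.

\emph{Entropy of the limit.} Consider the sum which defines $\Phi_f$, with
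$(0,1]$ replaced by $(u,t+u]$. Its exponential has mean one under $P$. Applying
(\ref{ent}) and averaging over $u\in(0,1)$ gives $\Phi_f(R_t)\leq e_t/t$. We
claim that $\Phi_f(R_t)\to\Phi_f(Q)$. The integrals against $N_\kappa$ are
local, and they are asymptotically uniformly integrable by (\ref{UI}) with
$G=(N_i(0,1]-M)_+$. Under (\ref{finite}) the remaining terms are in $\Loc$.

Under (\ref{contr}), let $V_m\uparrow V$ be finite sets, and let $\lambda_i^m$
be $\lambda_i$ computed from the events in $V_m\times[-m,0)$ only. Let
$k_{ij}^m(s)=k_{ij}(s)\mathbf 1\{j\notin V_m\text{ or }s>m\}$. Then
\[
\int_0^{t+1}|\lambda_i-\lambda_i^m|\circ\tau_s\dd s\leq
\int_0^{t+1}\rho_i(s)\dd s+\sum_j\|k_{ij}^m\|_1N_j(0,t+1].
\]
The first term has $Q_t$-mean $o(t)$, by (\ref{temp}) and (\ref{ent}) with
$\theta$ large. By (\ref{counts}), replacing $\lambda_i$ by the local function
$\lambda_i^m$ thus makes an asymptotic error of order $\sum_j\|k_{ij}^m\|_1$.
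The same holds under $Q$, and this quantity tends to $0$ as $m\to\infty$. The
claim follows. By (\ref{var}), $H(Q)\leq\lim e_t/t$, and (\ref{tilt}) gives
(\ref{pressure}).

\emph{Conclusion.} Convexity of $H$ follows from (\ref{var}). On a level set of
$H$ the entropy on $D\times[0,T]$ relative to $\Gamma_{D,[0,T]}$ is bounded, by
(G) and $\ell(v,1)\leq2\ell(v,\lambda)+C$. So (\ref{UI}) holds for any net in a
level set, and (\ref{mean}) replaces (\ref{counts}). The preceding argument then
gives a cluster point in the same level set. Thus $H$ is good.

For a vector $F$ of functions in $\Loc$, the function
$I_F(z)=\inf\{H(Q):Q(F)=z\}$ is convex and good. By (\ref{pressure}), convex
duality and Chernoff's bound, the bounded vectors $L_t(F)$ satisfy the upper
bound with rate $I_F$. Now let $h<\inf_{\overline B}H$. The compact set
$\{H\leq h\}$ is covered by finitely many basic open sets disjoint from $B$.
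Their union has the form $\{Q:Q(F)\in O\}$ with $O$ open, and $I_F>h$ outside
$O$. This proves the upper bound for $B$.
\fin

The lower bound needs three auxiliary results. The first represents a law of
finite entropy as the original dynamics driven by a modified noise.

\begin{Lemma}\label{embed}
Assume $(\ref{finite})$ and $H(Q)<\infty$. One can construct $X$ with law $Q$
and initial state $Y$, together with a noise $\tilde\Pi$, so that
$X=X(Y,\tilde\Pi)$ at positive times and the following holds. For any
$D\subset\Z^d$ and $T>0$, the entropy of the joint law of $Y$ and of $\tilde\Pi$
on $D\times(0,T]$, relative to the product of the law of $Y$ and the Poisson
law, is at most $T\sum_{i\in D}H_i(Q)$.
\end{Lemma}

\pf{Proof} Give each event $t>0$ of $N_\kappa$ an independent mark, uniform on
$[0,\lambda_\kappa(\tau_tX)]$. Add the points $(t,u)$ of an independent unit
Poisson process which satisfy $\lambda_\kappa(\tau_tX)<u\leq b$. The resulting
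process $\tilde\Pi_\kappa$ has intensity
$v_\kappa=\hat\lambda_\kappa/\lambda_\kappa$ below the level $\lambda_\kappa$
and $v_\kappa=1$ above it. Since
$\int_0^b\ell(v_\kappa,1)\dd u=\ell(\hat\lambda_\kappa,\lambda_\kappa)$, the
bound follows from (G). In particular the law of $\tilde\Pi$ is absolutely
continuous with respect to the Poisson law on bounded time intervals. So it has
no infinite backward chain, and $X$, which obeys the rule of Section
\ref{sec:finite}, equals $X(Y,\tilde\Pi)$.
\fin

The next proposition is the key step, and it takes the place of irreducibility.
From any initial state, the system reaches a $Q$-typical state in a box of side
$n$ at a cost which is only polylogarithmic in $n$.

\begin{Proposition}\label{access}
Assume $(\ref{finite})$ and $(\ref{expo})$. Let $H(Q)<\infty$, $p\in(0,1)$ and
$S=2+\lceil(2/\gamma)\log(C_0n^q)\rceil$. There is a constant $C$ such that, for
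all large $n$ and every event $E$ depending on $B_n\times[-1,0]$ with
$Q(E)\geq p$,
\[
\inf_yP_y(\tau_SX\in E)\geq\exp(-CS^{d+1}).
\]
\end{Proposition}

\pf{Proof} Since $H(Q)<\infty$, we can fix $R$ such that
\begin{equation}\label{tail}
\sum_{i\notin B_R}H_i(Q)\leq p\gamma/32.
\end{equation}
Put $k=\lceil(\ee^2c_0+\gamma)S\rceil$, $W=B_{R+rk}$ and $D=B_{R+rk+r}$. For
large $n$ we have $D\subset B_n$ and $|D|\leq CS^d$. We write $E$ also for
$\{\tau_SX\in E\}$, which has the same $Q$-probability. The proof has four
steps.

\emph{Step 1: an event which ignores $W$.} Let $w$ denote the restriction of the
path to $(B_n\setminus W)\times[S-1,S]$. Let $\sigma(w)$ be the
$\Gamma_{W,[S-1,S]}$-probability of the set of paths in $W$ which complete $w$
to an element of $E$. Define
\[
E^*=\{\sigma(w)\geq\exp(-3S^{d+1})\}.
\]
Let $P_y'$ be the law with all rates in $D$ equal to $1$ during $(S-2,S]$.
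During this period no rate outside $W$ depends on $W$. Hence, given $\F_{S-2}$
and the path outside $W$ up to time $S$, the events in $W$ are unit Poisson. In
particular each $x_i(S-1)$, $i\in W$, takes each value with probability at least
$(1-\ee^{-|A|})/|A|$. So the conditional law of the path on $W\times[S-1,S]$ has
a density between $\ee^{-C|W|}$ and $\ee^{C|W|}$ with respect to
$\Gamma_{W,[S-1,S]}$. It follows that
\[
P_y'(E\setminus E^*)\leq\ee^{CS^d-3S^{d+1}},\qquad
P_y'(E)\geq\ee^{-CS^d-3S^{d+1}}P_y'(E^*).
\]
By (\ref{CS}), for large $n$ and all $y$,
\begin{equation}\label{repair}
P_y(E\setminus E^*)\leq\ee^{-S^2},\qquad
P_y(E)\geq\ee^{-CS^{d+1}}P_y(E^*)^4.
\end{equation}

\emph{Step 2: $E^*$ is likely under $Q$.} By Lemma \ref{embed} for all sites,
(\ref{ent}) and (\ref{repair}),
\[
Q(E\setminus E^*)\leq\frac{SH(Q)+\log2}{S^2}.
\]
Hence $Q(E^*)\geq p/2$ for large $n$.

\emph{Step 3: $E^*$ is not too unlikely from some initial state.} Take
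$(Y,\tilde\Pi)$ from Lemma \ref{embed}. Let $\Pi'$ agree with $\tilde\Pi$
outside $B_R$ and be an independent Poisson noise on $B_R$. By (\ref{tail}), the
law of $(Y,\Pi')$ up to time $S$ has entropy at most $p\gamma S/32$ relative to
the product of the law of $Y$ and the Poisson law.

Let $K$ be the event that some chain of $k$ points in $(0,S]$, all outside
$B_R$, starts in $B_{R+r}$. By (\ref{chain}) its Poisson probability is at most
$|B_{R+r}|\ee^{-k}\leq\ee^{-\gamma S/2}$. By (\ref{ent}), its probability for
the noise $\Pi'$ is at most $p/16+o(1)$. Off $K$, property (L2) shows that
$X(Y,\Pi')$ and $X(Y,\tilde\Pi)$ agree outside $W$ up to time $S$. Since $E^*$
ignores $W$, Step 2 shows that $X(Y,\Pi')\in E^*$ with probability at least
$p/4$. Using (\ref{ent}) once more,
\[
\frac p4\log\frac1{\EE[P_Y(E^*)]}\leq\frac{p\gamma S}{32}+\log2.
\]
So for large $n$ there is an initial state $y'$ with
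$P_{y'}(E^*)\geq\ee^{-\gamma S/4}$.

\emph{Step 4: passage to every initial state.} By (\ref{expo}) and the choice of
$S$, for all $y$ and large $n$,
\[
P_y(E^*)\geq\ee^{-\gamma S/4}-\ee^{-\gamma S/2}\geq\ee^{-\gamma S/2}.
\]
The second inequality in (\ref{repair}) completes the proof.
\fin

The last lemma deals with laws which are not ergodic.

\begin{Lemma}\label{split}
Let $H(Q)<\infty$, $\eta>0$, and let $F$ be a vector of functions in $\Loc$.
Then $Q=\sum_lp_lQ_l$ is a finite convex combination of stationary laws with the
same functions $\hat\lambda_\kappa$ as $Q$, and
$Q_l(|L_t(F)-Q_l(F)|\leq2\eta)\to1$. In particular $H_i(Q)=\sum_lp_lH_i(Q_l)$.
\end{Lemma}

\pf{Proof} Let $\bar F=\lim_{t\to\infty}t^{-1}\int_{-t}^0F\circ\tau_s\dd s$,
with $\bar F=0$ where the limit does not exist. This function is shift invariant
and $\F_{0-}$-measurable, and $L_t(F)\to\bar F$ $Q$-a.s. Divide its range into
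finitely many sets of diameter at most $\eta$. Let the $Q_l$ be the laws
obtained by conditioning $\bar F$ on those sets which have positive probability.
Conditioning on an invariant event of $\F_{0-}$ does not change the intensities.
\fin

\pf{Proof of Theorem \ref{main}} By Proposition \ref{upper} it remains to prove
(\ref{LB}), uniformly in the initial state. A time shift of $F$ changes $L_t(F)$
by $O(1/t)$, so we may suppose that $F$ depends on $B_m\times[0,m]$.

First let $Q$ be one of the laws given by Lemma \ref{split}, and write $H=H(Q)$.
The event
\[
G_t=\{|L_{t-m}(F)-Q(F)|\leq2\eta\}
\]
depends on $B_m\times[0,t]$, and $Q(G_t)\to1$. Put $g(y)=P_y(G_t)$. In Lemma
\ref{embed}, let $e(y)$ be the entropy of the noise on $(0,t]$ given $Y=y$,
relative to the Poisson law. Then $\EE\,e(Y)\leq tH$, and by (\ref{ent})
\[
Q(G_t|Y)\log\frac1{g(Y)}\leq e(Y)+\log2.
\]
By Markov's inequality, $e(Y)\leq t(H+\eta)$ with probability at least
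$\eta/(H+\eta)$. Also $Q(G_t|Y)\to1$ in probability. Hence, for large $t$,
\[
Q\big(g(Y)\geq\ee^{-t(H+2\eta)}\big)\geq p,\qquad p=\frac{\eta}{2(H+\eta)}.
\]
Take $n=m+r\lceil t^2\rceil$. Let $y^n$ agree with $y$ on $B_n$, and have a
fixed value and no events elsewhere. By (L1) and (\ref{chain}),
$\sup_y|g(y)-g(y^n)|$ tends to $0$ faster than any exponential in $t$. So for
large $t$ the event
\[
E=\{y:g(y^n)\geq\tfrac12\ee^{-t(H+2\eta)}\}
\]
has $Q(E)\geq p$, and $g\geq\frac14\ee^{-t(H+2\eta)}$ on $E$. This event depends
on $B_n\times[-1,0]$. Proposition \ref{access} and the Markov property give
\begin{equation}\label{piece}
\inf_yP_y(\tau_SX\in G_t)\geq\tfrac14\ee^{-CS^{d+1}-t(H+2\eta)}
\geq\ee^{-t(H+3\eta)}
\end{equation}
for large $t$, because $S=O(\log t)$.

For a general $Q=\sum_lp_lQ_l$, apply (\ref{piece}) successively to the laws
$Q_l$, with durations $p_lt$. The gaps have total length $O(\log t)$, so the
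resulting event implies $|L_t(F)-Q(F)|\leq3\eta$ for large $t$. By the Markov
property its probability is at least $\exp(-t\sum_lp_l(H(Q_l)+3\eta))$. This is
(\ref{LB}).
\fin

\section{Large deviations of contractive networks}

The proof above uses the polynomial growth of $\Z^d$ and the finite speed at
which information travels. Under the contraction condition neither is needed.

\begin{Theorem}\label{network}
Assume $(\ref{contr})$ and $(\ref{temp})$. Then $\{L_t\}$ satisfies a LDP on
$\mathcal M$ with speed $t$ and good convex rate function $(\ref{H})$.
\end{Theorem}

The degrees may be infinite, and no moment or regularity condition is imposed on
the kernels. We prove the lower bound by controlling the process, in the spirit
of Dupuis and Ellis (1997). Multiplying the rates by $\hat\lambda_i/\lambda_i$
could destroy the contraction. Instead we \emph{add} the differences
$\hat\lambda_i-\lambda_i$, read from a separate path with law $Q$. This leaves
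the Lipschitz constants unchanged.

\pf{Proof} By Proposition \ref{upper} we only have to prove (\ref{LB}). Suppose
that $F$ depends on $D\times[0,m]$. For $\lambda\in[\varepsilon,b]$ and
$u\geq-b$ define
\[
\psi(\lambda,u)=\ell((\lambda+u)_+,\lambda).
\]
This function is continuous, and
\begin{equation}\label{psi}
C^{-1}|u|\log(1+|u|)\leq\psi(\lambda,u)\leq C|u|\log(1+|u|).
\end{equation}

\emph{The controlled process.} Decompose $Q$ as in Lemma \ref{split}, and cut
$(0,t]$ into consecutive intervals $J_l$ of lengths $p_lt$. Take independent
paths $Z^l$ with laws $Q_l$, independent of the initial past. For $s\in J_l$ put
\[
z_i(s)=\lambda_i(\tau_sZ^l),\qquad\hat z_i(s)=\hat\lambda_i(\tau_sZ^l),\qquad
u_i(s)=\hat z_i(s)-z_i(s).
\]
We use the filtration which reveals at time $0$ the initial past and each $Z^l$
before $J_l$, and then follows $Z^l$ during $J_l$. After adding marks and points
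as in Lemma \ref{embed}, the events of $Z^l$ at site $i$ in $J_l$ are the points
below $\hat z_i$ of a unit Poisson process $\Pi_i$ on $(0,t]\times(0,\infty)$.
The $\Pi_i$ are independent, and Poisson in the enlarged filtration.

Let $V_n\uparrow V$ be finite sets and fix $n>1/\varepsilon$. Construct $X$ from
the initial past by accepting the points of $\Pi_i$ below
\[
v_i(s)=\begin{cases}
\max\{\lambda_i(\tau_sX)+\min(u_i(s),n),\,1/n\}&\text{if $i\in V_n$,}\\
\lambda_i(\tau_sX)&\text{if $i\notin V_n$.}\end{cases}
\]
Each $v_i$ is bounded and is a $1$-Lipschitz function of $\lambda_i(\tau_sX)$,
so Picard iteration gives a solution. Let $\mathbf Q$ be the probability of this
construction.

\emph{The process follows the paths $Z^l$.} We have
\begin{equation}\label{mismatch}
|v_i(s)-\hat z_i(s)|\leq|\lambda_i(\tau_sX)-z_i(s)|+\delta_i(s),
\end{equation}
where $\delta_i=(u_i-n)_++1/n$ for $i\in V_n$, and $\delta_i=|u_i|$ otherwise.
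The quantity $\beta_n=\sup_it^{-1}\int_0^t\EE\,\delta_i(s)\dd s$ does not depend
on $t$. By (\ref{psi}), the time average of $\EE[|u_i|\log(1+|u_i|)]$ is at most
$CH_i(Q)$. Since $\sum_iH_i(Q)<\infty$, it follows that $\beta_n\to0$. Put
\[
d_i=\limsup_{t\to\infty}\frac1t\int_0^t\EE|\lambda_i(\tau_sX)-z_i(s)|\dd s\leq b.
\]
For $s\in J_l$, apply (\ref{contr}) to $X$ and $Z^l$. The events at negative
times of $X$ contribute $o(t)$ to the integral, by (\ref{temp}). The other
events of $X$ and $Z^l$ before $J_l$ have uniformly bounded mean rates, by
(\ref{mean}). They contribute at most
$C\sum_j\int_0^t\int_s^\infty k_{ij}(u)\dd u\dd s=o(t)$. Within $J_l$,
disagreements at site $j$ occur at rate $|v_j-\hat z_j|$. Thus (\ref{mismatch})
and Fatou's lemma give
\[
d_i\leq\sum_j\|k_{ij}\|_1(d_j+\beta_n),\qquad\text{hence}\qquad
\sup_id_i\leq\frac{\alpha\beta_n}{1-\alpha}.
\]
The mean number of disagreements in $D\times(0,t]$ is therefore at most
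$t|D|\beta_n/(1-\alpha)+o(t)$. Each one affects $F\circ\tau_s$ for $s$ in an
interval of length $m$. By Lemma \ref{split} and Markov's inequality, the event
$G_t=\{|L_{t-m}(F)-Q(F)|\leq5\eta/2\}$ satisfies
\begin{equation}\label{follow}
\lim_{n\to\infty}\liminf_{t\to\infty}\mathbf Q(X\in G_t)=1.
\end{equation}

\emph{The cost.} Only the sites of $V_n$ are controlled, and there
$1/n\leq v_i\leq b+n$. By Girsanov's theorem there is an equivalent probability
$\mathbf P$ under which $X$ has the same initial law and has intensities
$\lambda_i(\tau_sX)$ on $(0,t]$. By uniqueness, $X$ is under $\mathbf P$ the
given version. Since $v_i$ lies between $\lambda_i(\tau_sX)$ and
$(\lambda_i(\tau_sX)+u_i)_+$,
\[
\frac1t\Ent(\mathbf Q|\mathbf P)
=\sum_{i\in V_n}\frac1t\int_0^t\EE\,\ell(v_i(s),\lambda_i(\tau_sX))\dd s
\leq\sum_{i\in V}\frac1t\int_0^t\EE\,\psi(\lambda_i(\tau_sX),u_i(s))\dd s.
\]
With $z_i(s)$ in place of $\lambda_i(\tau_sX)$, the $i$th term on the right
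would equal $H_i(Q)$. By (\ref{psi}) it is always at most $CH_i(Q)$, and the
contribution of $\{|u_i|>M\}$ tends to $0$ as $M\to\infty$, uniformly in $t$ and
$n$. On $\{|u_i|\leq M\}$ we use the uniform continuity of $\psi$ and the fact
that $d_i\to0$. So the $i$th term tends to $H_i(Q)$ as $t\to\infty$ and then
$n\to\infty$. By dominated convergence,
\[
\limsup_{n\to\infty}\limsup_{t\to\infty}\frac1t\Ent(\mathbf Q|\mathbf P)\leq H(Q).
\]
Together with (\ref{follow}) and (\ref{ent}), this gives
$\liminf t^{-1}\log P(G_t)\geq-H(Q)$, and hence (\ref{LB}).
\fin

\section{Scalar large deviations and occupation measures}

\subsection{Counts in a Hawkes network}

We now consider the numbers of events recorded at a finite set $D$ of sites.

\begin{Corollary}\label{count}
Under the assumptions of Theorem \ref{main} or Theorem \ref{network}, the
vectors $(N_i(0,t]/t)_{i\in D}$ satisfy a LDP on $\R^D$ with speed $t$ and good
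convex rate function
\[
I(z)=\inf\{H(Q):\EE_QN_i(0,1]=z_i\text{ for all }i\in D\}.
\]
Its only zero is the vector of stationary firing rates.
\end{Corollary}

\pf{Proof} The functions $F_i^M=\min(N_i(0,1],M)$ are in $\Loc$. Let
$G=N_i(0,1]-F_i^M$. By Jensen's inequality and (\ref{window}),
\[
\EE\,\ee^{\theta tL_t(G)}\leq\big(1+C\|\ee^{\theta G}-1\|\big)^{t+1},
\]
and for each $\theta$ the norm tends to $0$ as $M\to\infty$. Moreover
$|N_i(0,t]-tL_t(N_i(0,1])|\leq N_i(0,1]+N_i(t,t+1]$, whose exponential moments
are bounded in $t$. So the $L_t(F_i^M)$ are exponentially good approximations of
$N_i(0,t]/t$. The form of (\ref{UI}) valid on level sets shows that $Q(G)\to0$
uniformly on each level set of $H$. The LDP follows from Theorem 4.2.23 in Dembo
and Zeitouni (1998). The last claim holds because $H$ is good and has a single
zero.
\fin

For one linear process with immigration rate $\nu$ and mean offspring $\mu$, the
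rate function of Bordenave and Torrisi (2007) equals $\ell(z,\nu+\mu z)$.
Formula (\ref{H}) is the counterpart of this expression for an infinite
nonlinear network.

\begin{Remark}\textnormal{
Theorem \ref{main} covers networks with arbitrarily strong interaction. Take
$\phi_i(u)=b-(b-\varepsilon)\ee^{-u}$ for $u\geq0$, with $\varepsilon<b$, and
any bounded kernels $h_{ij}\geq0$ which vanish unless $i-j\in B_r$ and $s\leq1$.
Place candidates at rate $b$ at each site, and declare each one spontaneous with
probability $\varepsilon/b$. Independently, link each candidate $(i,t)$ to each
earlier candidate or initial event $(j,s)$ with probability
$1-\ee^{-h_{ij}(t-s)}$. Call a candidate an event if it is spontaneous or linked
to an earlier event. This produces the rates (\ref{hawkes}). Suppose that the
status of a candidate in $[t-1,t]$ depends on the initial state. Then the
candidates reached from it by following links backwards, itself included, number
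at least $t-1$, and none is spontaneous. This has probability at most
$(1-\varepsilon/b)^{t-1}$. A union bound over $B_n$ gives (\ref{expo}), whatever
the size of the kernels.}
\end{Remark}

\subsection{Occupation measures of spin systems}\label{sec:spin}

Consider a spin system on $\Z^d$ with finite range rates
$c_i(x,a)\in[\varepsilon,b]$, generator $\mathcal G$ and semigroup $T_t$. Let
$\mathrm{osc}_j(f)$ be the largest change in $f$ caused by changing the spin at
$j$. The usual form of exponential ergodicity is that, for some probability
$\pi$ and all local $f$,
\begin{equation}\label{liggett}
\|T_tf-\pi(f)\|_\infty\leq C\ee^{-\gamma t}\sum_j\mathrm{osc}_j(f).
\end{equation}
It holds under the condition $M<\epsilon$ of Liggett (1985), Theorem I.4.1. It
also holds for every attractive two-state system in which the expected spins
under the two extremal evolutions merge exponentially fast, uniformly over
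sites. See Marcovici and Taati (2026) for exponential ergodicity of systems with
a stationary product measure.

\begin{Corollary}\label{spin}
Assume $(\ref{liggett})$. Then the conclusion of Theorem \ref{main} holds. In
particular, $t^{-1}\int_0^t\delta_{x(s)}\dd s$ satisfies a LDP in the weak
topology, uniformly in the initial configuration, with speed $t$ and rate
function
\[
I_{DV}(\nu)=\sup\Big\{-\int\frac{\mathcal Gf}{f}\dd\nu:
f\text{ local and positive}\Big\}.
\]
\end{Corollary}

\pf{Proof} Let $t\geq1$ and $k=\lceil t\rceil$. By (L1) and (\ref{chain}), the
path on $B_n\times[t-1,t]$ is determined by the spins in $B_{n+rk}$ at time
$t-1$ and the later noise, except with probability $|B_n|c_0^k/k!$. By
(\ref{liggett}), the law of these spins is within $C|B_{n+rk}|\ee^{-\gamma t}$
of their law under $\pi$, in total variation. This gives (\ref{expo}) with $q=d$
and $\gamma/2$ in place of $\gamma$.

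By Theorem \ref{main} and the contraction principle, the occupation measure
satisfies a uniform LDP. Its rate function $J(\nu)$ is the infimum of $H(Q)$
over the laws $Q$ under which $x(0)$ has law $\nu$. For continuous $U$,
Varadhan's lemma gives
\[
\lim_{t\to\infty}\frac1t\log\sup_y\EE_y\exp\int_0^tU(x(s))\dd s
=\sup_\nu\{\nu(U)-J(\nu)\}.
\]
For any Feller process on a compact metric space, the left-hand side equals
$\sup_\nu\{\nu(U)-I_{DV}(\nu)\}$, by Donsker and Varadhan (1975b). Here we use
that the local functions form a core for $\mathcal G$. Both $J$ and $I_{DV}$ are
convex and lower semi-continuous, so they coincide.
\fin

\section{Extensions and open problems}

The lower bound on the rates cannot simply be dropped. The contact process with
a small infection rate is exponentially ergodic. If $x$ has one occupied site,
then $I_{DV}(\delta_x)$ is at most the total jump rate out of $x$, which is
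finite. Yet the process started from the empty configuration never moves, so the
lower bound of the LDP fails.

Our proofs also use the upper bound on the rates. In particular, linear Hawkes
processes are not a special case of our results, and we do not treat infinite
networks whose rates grow linearly.

The exponential rate in (\ref{expo}) is used in Step 4 of Proposition
\ref{access}, where it has to beat the entropy spent far from the origin. We do
not know whether ergodicity alone suffices, even for attractive systems. We also
leave open whether the rate function of Corollary \ref{count} is always strictly
convex.

\section*{References}
\begingroup\small\parindent=0pt\parskip=5pt

Baccelli, F. and Br\'emaud, P. (2003), \emph{Elements of Queueing Theory (2nd
edition)}, Springer, Berlin.

Baxter, J.R., Jain, N.C. and Varadhan, S.R.S. (1991), Some familiar examples for
which the large deviation principle does not hold, \emph{Comm. Pure Appl. Math.}
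\textbf{44}, 911--923.

Bordenave, C. and Torrisi, G.L. (2007), Large deviations of Poisson cluster
processes, \emph{Stoch. Models} \textbf{23}, 593--625.

Br\'emaud, P. and Massouli\'e, L. (1996), Stability of nonlinear Hawkes
processes, \emph{Ann. Probab.} \textbf{24}, 1563--1588.

Bryc, W. and Dembo, A. (1996), Large deviations and strong mixing, \emph{Ann.
Inst. H. Poincar\'e Probab. Statist.} \textbf{32}, 549--569.

Dai Pra, P. (1993), Space-time large deviations for interacting particle
systems, \emph{Comm. Pure Appl. Math.} \textbf{46}, 387--422.

Delattre, S., Fournier, N. and Hoffmann, M. (2016), Hawkes processes on large
networks, \emph{Ann. Appl. Probab.} \textbf{26}, 216--261.

Dembo, A. and Zeitouni, O. (1998), \emph{Large Deviations Techniques and
Applications (2nd edition)}, Springer, New York.

Deuschel, J.-D. and Stroock, D.W. (1989), \emph{Large Deviations}, Academic
Press, Boston.

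Donsker, M.D. and Varadhan, S.R.S. (1975a), Asymptotic evaluation of certain
Markov process expectations for large time, I, \emph{Comm. Pure Appl. Math.}
\textbf{28}, 1--47.

Donsker, M.D. and Varadhan, S.R.S. (1975b), On a variational formula for the
principal eigenvalue for operators with maximum principle, \emph{Proc. Nat.
Acad. Sci. USA} \textbf{72}, 780--783.

Donsker, M.D. and Varadhan, S.R.S. (1983), Asymptotic evaluation of certain
Markov process expectations for large time, IV, \emph{Comm. Pure Appl. Math.}
\textbf{36}, 183--212.

Dupuis, P. and Ellis, R.S. (1997), \emph{A Weak Convergence Approach to the
Theory of Large Deviations}, Wiley, New York.

Eizenberg, A. (2025), The Donsker--Varadhan action functional for probabilistic
cellular automata, arXiv:2509.01745.

Eizenberg, A. and Kifer, Y. (2002), Large deviations for probabilistic cellular
automata, \emph{J. Stat. Phys.} \textbf{108}, 1255--1280.

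Eizenberg, A. and Kifer, Y. (2004), Large deviations for probabilistic cellular
automata II, \emph{J. Stat. Phys.} \textbf{117}, 845--889.

Gao, F., Wang, Y. and Zhu, L. (2026), Fluctuations, moderate and large
deviations about hydrodynamic limits of space-time Hawkes processes,
arXiv:2611.08339.

Harris, T.E. (1972), Nearest-neighbor Markov interaction processes on
multidimensional lattices, \emph{Adv. Math.} \textbf{9}, 66--89.

Hawkes, A.G. (1971), Spectra of some self-exciting and mutually exciting point
processes, \emph{Biometrika} \textbf{58}, 83--90.

Jacod, J. (1975), Multivariate point processes: predictable projection,
Radon--Nikodym derivatives, representation of martingales, \emph{Z. Wahrsch.
Verw. Gebiete} \textbf{31}, 235--253.

Karim, R.S., Laeven, R.J.A. and Mandjes, M. (2022), Compound multivariate Hawkes
processes: large deviations and rare event simulation, arXiv:2211.16848.

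Liggett, T.M. (1985), \emph{Interacting Particle Systems}, Springer, New York.

Marcovici, I. and Taati, S. (2026), Positive-rate PCA and IPS with stationary
Bernoulli measures are rapidly forgetful, arXiv:2605.16904.

Massouli\'e, L. (1998), Stability results for a general class of interacting
point processes dynamics, and applications, \emph{Stochastic Process. Appl.}
\textbf{75}, 1--30.

Wang, Y. and Zhu, L. (2026), Moderate deviations for nonlinear Hawkes processes,
arXiv:2609.10203.

Wu, L. (2000), Uniformly integrable operators and large deviations for Markov
processes, \emph{J. Funct. Anal.} \textbf{172}, 301--376.

Zhu, L. (2014), Process-level large deviations for nonlinear Hawkes point
processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{50},
845--871.

Zhu, L. (2015), Large deviations for Markovian nonlinear Hawkes processes,
\emph{Ann. Appl. Probab.} \textbf{25}, 548--581.

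\endgroup
\end{document}
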